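\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sft}{\mathsf{t}}

\begin{document}
\title{High temperature expansion of the two-point functions of the
isotropic Heisenberg chain at arbitrary distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuboi obtained the high temperature expansion (HTE) of the 2nd and 3rd
neighbor correlation functions of the $XXX$ chain from an integral whose
multiplicity grows with the distance. We derive a formula for the HTE of
$\langle\sigma_j^z\sigma_{j+n}^z\rangle$ and
$\langle\sigma_j^+\sigma_{j+n}^-\rangle$ for every distance $n$, every order
and every magnetic field. It is a sum of residues at the origin in which $n$
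occurs only as an exponent. We prove that the $p$-th term, an at most
$2p$-fold residue, is $O((J/T)^{p(n+p-1)})$. The exact HTE up to order
$K\ge n$ therefore costs $K^{O(\min(K/n,\sqrt K))}$ arithmetic operations,
which is polynomial for $K=O(n)$. As an example, we give the first three
coefficients of the transverse function in closed form for all distances and
fields. At zero field the correlation function is a pure exponential in $n$
up to order $3n/2$, and for odd $n$ we express the first deviation by a
Bernoulli number.
\end{abstract}

\section{Introduction}
Tsuboi \cite{T07}, extending work with Shiroishi \cite{TSh05}, expanded the
multiple integral formula \cite{GKS05} for the density matrix of the
spin-$1/2$ $XXX$ chain in powers of $J/T$. He reached order 25 for
$\langle\sigma^z_j\sigma^z_{j+3}\rangle$ at zero field and order 20 for
several non-zero fields. At distance $n$ this method needs $(n+1)$-fold
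integrals. The integrals were later found to factorize
\cite{BGKS06,JMS09,Sato11} (see \cite{Fukai26} for a recent approach). The
algebraic part of the factorized formulae, however, is worked out separately
for each distance. This has been done up to 10 or 11 sites at zero field
\cite{MS18,DFS18}, and up to 4th neighbors for the $XXZ$ chain in a field
\cite{GKW21}. Fukushima's diagrammatic method \cite{F03} reaches long
distances at zero field, but the diagrams must be enumerated order by order.

Long distances are also addressed by the thermal form factor series
\cite{DGK13,GKKKS17}, which runs over the excited states of the quantum
transfer matrix (QTM). Its derivation rests on assumptions about the
completeness and classification of these states. At high temperature the
dominant state and a subset of the excited states have been constructed
rigorously \cite{GGKS20}. To our knowledge, no proven formula for the HTE at
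general distance has come out of this approach.

Our aim is to give such a formula for all distances, orders and fields. In it
the number of integrations needed for a given order \emph{decreases} with the
distance. For instance, a single residue gives
$\langle\sigma^+_j\sigma^-_{j+n}\rangle$ up to order $2n+1$, which covers
order 25 for all $n\ge12$ at once. We start from the master equation of
Kitanine, Maillet, Slavnov and Terras \cite{KMST05}, which was applied to the
QTM in \cite{Sakai07}. The new step is to keep all its contours inside a small
disc around the origin. No information on excited states is then needed, and
the order of each term can be read off. The outcome is an interacting analogue
of the Borodin--Okounkov formula for Toeplitz determinants \cite{BO00}.

We state the formula in section 2 and prove it in section 3. In section 4 we
bound its cost and extract explicit coefficients. Section 5 contains some
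remarks on its scope.

\section{Integral representation for arbitrary distance}
We consider the periodic chain
\begin{equation}
H=J\sum_{j=1}^L\vec\sigma_j\cdot\vec\sigma_{j+1}-\frac h2\sum_{j=1}^L\sigma^z_j
\end{equation}
in the limit $L\to\infty$, for either sign of $J$. We put
$\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ and
\[
t=J/T,\qquad \theta=h/(2T),\qquad M=\tanh\theta .
\]
By the HTE we mean the Taylor series in $t$ at fixed $\theta$. The series at
fixed $h/J$ used in \cite{T07} follows on substituting $\theta=ht/(2J)$. For
an operator on $m$ sites, the coefficient of $t^K$ is independent of $L$ for
large $L$ and is a polynomial in $M$ of degree at most $m+2K$. The
longitudinal function is obtained from
$\Phi_m=\langle e^{\alpha(\sigma_1^z+\dots+\sigma^z_m)}\rangle$ as
\begin{equation}
\langle\sigma^z_j\sigma^z_{j+n}\rangle
=\tfrac12\,\partial_\alpha^2(\Phi_{n+1}-2\Phi_n+\Phi_{n-1})\big|_{\alpha=0},
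\qquad n\ge1 .\label{zz}
\end{equation}
We treat two cases together, with $\alpha$ and $\theta$ real:
\[
s=0:\ \ \alpha\ne0\ \ \text{(longitudinal)},\qquad
s=1:\ \ \alpha=0,\ \theta\neq0\ \ \text{(transverse)}.
\]
Since the HTE coefficients are polynomials in $M$ and $e^{\pm\alpha}$, the
excluded values follow by continuity.

Let $p\ge s$, $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_{p-s})$. For any list
$z$ we write $Q_z(w)=\prod_k(w-z_k)$ and $\Delta(z)=\prod_{j<k}(z_k-z_j)$. We
introduce formal series
\begin{gather}
\omega(w)=\exp\sum_{k\ge1}\frac{\ell_k}{w^k},\qquad
q(w)=\omega(w)\frac{Q_y(w)}{Q_x(w)},\nonumber\\
Y_\pm(w)=\exp\Bigl(\pm(\theta+\alpha)+\frac{t}{w(w\pm1)}\Bigr)\,q(w\mp1).
\label{Y}
\end{gather}
The $\ell_k$ are power series in $t,x,y$, divisible by $t^k$. They are fixed
by
\begin{equation}
Y_+(w)+Y_-(w)=f(w)\,\omega(w),\label{WH}
\end{equation}
where $f$ is required to contain no negative powers of $w$. In (\ref{Y}),
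$q(w\mp1)$ is Taylor expanded at the origin. Thus $Y_++Y_-$ is a power series
in $w,t/w,x,y$ with non-zero constant term, and (\ref{WH}) says that
$\log\omega$ is the part of $\log(Y_++Y_-)$ with negative powers of $w$. A
change of the $\ell_k$ at order $t^j$ alters this part only from order
$t^{j+1}$ on. Hence (\ref{WH}) has a unique solution, and iteration from
$\omega=1$ gains one order per step.

A subscript $0$ on $Y_\pm,q,\omega,\ell_k,f$ refers to $p=s=\alpha=0$. The
ratio $Y_{0,-}/Y_{0,+}$ is the auxiliary function $\mathfrak a(v)$ of
\cite{T07} at $v=iw$. We put $\psi=f/f_0$, $\chi=\omega/\omega_0$, $r=q/q_0$
and
\begin{equation}
\rho=\psi(0)\frac{Q_x(0)}{Q_y(0)},\qquad
\mathcal E=\exp\Bigl(-\oint\frac{dw}{2\pi i}\,
\frac{\chi'(w)}{\chi(w)}\log\psi(w)\Bigr).
\end{equation}
Each $\oint\frac{dw}{2\pi i}$ picks out the coefficient of $w^{-1}$. All
rational factors are expanded for $|t|\ll|x_a|<|y_b|<|w|\ll1$. We also need
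the kernels
\begin{align}
K_1(w,w')&=\frac{Y_+(w)}{Y_+(w)+Y_-(w)}\,\frac{2}{(w-w')^2-1},\nonumber\\
K_2(w,w')&=\frac1{w^sq(w)f_0(w)}\sum_\pm
\frac{e^{\mp\alpha}(w\mp1)^s\,Y_\pm(w)}{w-w'\mp1},\label{ker}\\
K_3(w,w')&=\frac{r(w)}{e^\alpha r(w-1)-e^{-\alpha}r(w+1)}
\Bigl(\frac{e^\alpha}{w-w'-1}-\frac{e^{-\alpha}}{w-w'+1}+2s\Bigr),\nonumber
\end{align}
and $K_0$, which is $K_1$ with $Y_{0,\pm}$ in place of $Y_\pm$. Their
determinants with respect to $\oint\frac{dw}{2\pi i}$ are
$D_i=\exp(-\sum_{k\ge1}\tr K_i^k/k)$. Give degree one to each of
$t,w,w',x_a,y_b$. All terms of $K_i$ have non-negative degree, so
$\tr K_i^k$ starts at degree $k$ or higher. Therefore $D_i$ is a well-defined
power series in $t,x,y$. None of these objects depends on the distance.

\begin{theorem}
For $m\ge0$ let
\begin{multline}
F^{(s)}_p(m)=\frac{(-1)^{p-s}}{p!\,(p-s)!}
\oint\prod_{b=1}^{p-s}\frac{dy_b}{2\pi i}\frac{\chi(y_b)}{\psi(y_b)}
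\oint\prod_{a=1}^{p}\frac{dx_a}{2\pi i}\frac{\psi(x_a)}{\chi(x_a)}\\
\times\frac{\Delta(x)^2\Delta(y)^2}{\prod_{a,b}(y_b-x_a)^2}\;
\rho^m\Bigl(\frac{\rho-1}2\Bigr)^s\,\mathcal E\,\frac{D_2D_3}{D_0D_1}.
\label{F}
\end{multline}
Then
\begin{equation}
F^{(s)}_p(m)=O\bigl(t^{p(m+p)}\bigr),\label{order}
\end{equation}
and the following identities hold to all orders in $t$:
\begin{equation}
\Phi_m=\sum_{p\ge0}F_p^{(0)}(m),\qquad
\langle\sigma^+_j\sigma^-_{j+m+1}\rangle=\sum_{p\ge1}F^{(1)}_p(m).
\label{main}
\end{equation}
\end{theorem}

A ratio of four determinants also occurs in the amplitudes of \cite{DGK13}.
There the particle parameters are Bethe roots of excited states. In (\ref{F})
they are integrated around the origin, and no Bethe equation has to be solved
for them.

\section{Derivation of the representation}
\subsection{The quantum transfer matrix}
Let $N$ be even and $u=t/N$. With $P$ the permutation and $\mathsf T$ the
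transposition in the second space, put
\[
\begin{pmatrix}\mathsf A(w)&\mathsf B(w)\\ \mathsf C(w)&\mathsf D(w)\end{pmatrix}_{\!0}
=\prod_{k=1}^N(w-u+P_{0,2k})(w+u-P^{\mathsf T}_{0,2k-1}).
\]
Let $\sft=e^{\theta+\alpha}\mathsf A+e^{-\theta-\alpha}\mathsf D$, and let
$\sft_0$ be its value at $\alpha=0$. Put
$\mathsf O=\mathsf B(0)^s\,\sft(0)^m\,\mathsf C(0)^s$. On a ring of length
$L$, the left hand sides of (\ref{main}) are the limits as $N\to\infty$ of
\begin{equation}
\tr\bigl(\mathsf O\,\sft_0(0)^{L-m-2s}\bigr)\big/\tr\sft_0(0)^L ,\label{ring}
\end{equation}
uniformly for complex $t$ near $0$. This is the usual Trotter formula
\cite{GKS05,DGK13}, together with reflection symmetry for $s=1$.

At $t=0$ the matrix $\sft_0(0)$ has rank one and trace $2\cosh\theta$
\cite{GGKS20}. For small $t$ it therefore has a simple eigenvalue $\Lambda(0)$
near $2\cosh\theta$, and the rest of its spectral decomposition is $O(t)$. Let
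$\langle\lambda|$ and $|\lambda\rangle$ be the corresponding eigenvectors. For
every $N$, (\ref{ring}) differs by $O(t^{L-m-2s})$ from
\begin{equation}
C_N=\frac{\langle\lambda|\mathsf O|\lambda\rangle}
{\Lambda(0)^{m+2s}\langle\lambda|\lambda\rangle}.
\end{equation}
So each HTE coefficient is the limit of the same Taylor coefficient of $C_N$.
Until the last step we fix $N$ and take $t\ne0$ as small as we please.

We recall some formulae of the algebraic Bethe ansatz \cite{KBI}. The vacuum
eigenvalues are $a(w)=(w+u)^N(w+1-u)^N$ and $d(w)=(w-u)^N(w-1+u)^N$. Put
$|z\rangle=\prod_k\mathsf B(z_k)|0\rangle$,
$\langle z|=\langle0|\prod_k\mathsf C(z_k)$ and
\begin{gather*}
\cL Q(w)=e^{\theta+\alpha}a(w)Q(w-1)+e^{-\theta-\alpha}d(w)Q(w+1),\qquad
\tau(w|z)=\frac{\cL Q_z(w)}{Q_z(w)},\\
\phi_k(w|z)=-Q_z(w)\frac{\partial\tau(w|z)}{\partial z_k}
=\bigl(\cL-\tau(w|z)\bigr)\frac{Q_z(w)}{w-z_k},\qquad
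Z(\mu|z)=\frac{\det\phi_k(\mu_j|z)}{\Delta(\mu)} .
\end{gather*}
We write $\cL_0,\tau_0,Z_0$ when $\alpha=0$. Let $\mathsf S^+$ be the
coefficient of $w^{2N-1}$ in $\mathsf C(w)$. Then
$[\mathsf S^+,\sft_0(w)]=-2\sinh\theta\,\mathsf C(w)$ and
\begin{align}
\sft(\xi)|\mu\rangle&=\tau(\xi|\mu)|\mu\rangle+\sum_j
\frac{\cL Q_\mu(\mu_j)}{(\mu_j-\xi)Q'_\mu(\mu_j)}\,
|\mu\cup\xi\setminus\mu_j\rangle,\label{act}\\
\mathsf S^+|\mu\rangle&=-\sum_j
\frac{a(\mu_j)Q_\mu(\mu_j-1)+d(\mu_j)Q_\mu(\mu_j+1)}{Q'_\mu(\mu_j)}\,
|\mu\setminus\mu_j\rangle.\label{Splus}
\end{align}
Suppose that distinct $\lambda_1,\dots,\lambda_N$ satisfy the Bethe equations
$\cL_0Q_\lambda(\lambda_j)=0$. Then $\sft_0(w)$ acts on $\langle\lambda|$ and
$|\lambda\rangle$ by $\Lambda(w)=\tau_0(w|\lambda)$, and Slavnov's formula
\cite{Sl89} reads
\begin{equation}
\langle\lambda|\mu\rangle=\pm e^{-N\theta}\,
\frac{Z_0(\mu|\lambda)}{\Delta(\lambda)}\prod_jd(\lambda_j),\label{slav}
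\end{equation}
with a sign that depends only on $N$.

\subsection{Roots near the origin}
Let $\epsilon$ be small and $|t|\ll\epsilon$. Let $Q$ be a ratio of monic
polynomials of total degree $N-s$, with at most $3N$ zeros and poles, all in
$|w|\le\epsilon$. For $|w|\le2\epsilon$, $\cL Q(w)$ is a non-vanishing
multiple of
\[
e^{\theta+\alpha}(w+u)^N+(-1)^se^{-\theta-\alpha}(w-u)^N(1+O(\epsilon)).
\]
The equation
\begin{equation}
\Bigl(\frac{\zeta-1}{\zeta+1}\Bigr)^N=(-1)^{s+1}e^{2(\theta+\alpha)}\label{zeta}
\end{equation}
has $N$ distinct, finite, non-zero solutions $\zeta_k$, because its right hand
side is neither $0$ nor $1$. Let $\zeta^0_k$ be the solutions for
$s=\alpha=0$. In both of our cases they differ from all the $\zeta_k$. Fix
$\delta$ such that the closed discs of radius $\delta$ around
$0,\zeta_k,\zeta_k^0$ are disjoint. Let $\gamma_k$ be the circle
$|w/u-\zeta_k|=\delta$, and let $\Gamma$ be the union of the corresponding
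circles around $0$ and the $u\zeta^0_k$.

By Rouch\'e's theorem, $\cL Q$ has exactly $N$ zeros in $|w|\le2\epsilon$,
namely one simple zero $w_k[Q]$ inside each $\gamma_k$. By the implicit
function theorem, $w_k[Q]/u$ is holomorphic in $t$ and in the zeros and poles
of $Q$. The derivatives of $w_k[Q]$ with respect to these zeros and poles are
thus $O(t)$. Hence the fixed point equations below are contractions and have
unique holomorphic solutions.

For $s=\alpha=0$, the equations $\lambda_k=w_k[Q_\lambda]$ give Bethe roots
inside $\Gamma$, with $d(\lambda_k)\ne0$ and $\Lambda(0)=2\cosh\theta+O(t)$.
Equation (\ref{det2}) below shows that $\langle\lambda|\lambda\rangle\neq0$,
so these roots give the eigenvectors in $C_N$. For $s=1$, (\ref{Splus}) and
the Bethe equations give
\begin{equation}
\mathsf C(0)|\lambda\rangle=(\sft(0)-\Lambda(0))\sum_j
\frac{g(\lambda_j)}{Q'_\lambda(\lambda_j)}|\lambda\setminus\lambda_j\rangle,
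\qquad g(w)=e^\theta a(w)Q_\lambda(w-1).\label{Cact}
\end{equation}

\subsection{The master equation}
Let $\mu_1,\dots,\mu_{N-s},\xi_1,\dots,\xi_m$ be distinct points inside
$\Gamma$. Then
\begin{equation}
\prod_{a=1}^m\sft(\xi_a)\,|\mu\rangle=\frac1{(N-s)!}\oint_\Gamma
\prod_{k=1}^{N-s}\frac{dz_k}{2\pi i\,\cL Q_z(z_k)}\;
\Delta(z)Z(\mu|z)\prod_{a=1}^m\tau(\xi_a|z)\,|z\rangle.\label{master}
\end{equation}
This identity is due to \cite{KMST05}. We include a short proof for our
contour, which uses the linear system of \cite{BS19}.

By section 3.2, $\cL Q_z(z_k)$ has no zero when the $z_j$ lie on or inside
$\Gamma$. Moreover $\phi_k(w|z)$ equals $\cL Q_z(w)/(z_k-w)$ plus a
polynomial. For $m=0$, Cauchy's formula therefore gives $|\mu\rangle$ once for
each permutation of $\mu$, which proves (\ref{master}) in this case.

The general case follows by induction on $m$ if the right hand side of
(\ref{act}), with every vector $|\cdot\rangle$ replaced by $Z(\cdot|z)$,
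equals $\tau(\xi|z)Z(\mu|z)$. That right hand side is $1/\Delta(\mu,\xi)$
times the determinant with columns $\phi_1,\dots,\phi_{N-s},\cL Q_\mu$,
evaluated at $\mu_1,\dots,\mu_{N-s},\xi$. Now $Q_\mu-Q_z$ is a linear
combination of the $Q_z(w)/(w-z_k)$, and $\cL-\tau(\cdot|z)$ annihilates
$Q_z$. So the last column may be replaced by $\tau(\cdot|z)Q_\mu$. This
vanishes except at $\xi$, which gives the claim.

We now let $\xi_a\to0$, and take $\mu=\lambda$ for $s=0$ or the sum
(\ref{Cact}) for $s=1$. In the latter case
$\sum_jg(\lambda_j)Z(\lambda\setminus\lambda_j|z)/Q'_\lambda(\lambda_j)$ is
$1/\Delta(\lambda)$ times the determinant with columns
$\phi_1,\dots,\phi_{N-1},g$ evaluated at $\lambda$. We denote it by
$Z(\lambda|z)$ as well.

\subsection{The determinants}
Next we pass to Fredholm determinants, in the spirit of \cite{KKMST09,DGK13}.
For $Q$ as in section 3.2 put
\[
W(w)=\prod_k(w-w_k[Q]),\quad q=\frac Q{w^N},\quad \omega=\frac W{w^N},\quad
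f=\frac{\cL Q}{(w^2-1)^NW}.
\]
Then (\ref{WH}) holds, provided that in (\ref{Y}) we replace
\begin{equation}
\exp\frac t{w(w\pm1)}\quad\text{by}\quad
\Bigl(1+\frac{u-u^2}{w(w\pm1)}\Bigr)^N.\label{trot}
\end{equation}
We use the notation of section 2 for these finite-$N$ functions, and integrate
over $|w|=2\epsilon$. Thus $\chi=W/Q_\lambda$, $r=Q/Q_\lambda$ and
$\cL Q=\Lambda\psi W$. The kernels (\ref{ker}) are bounded on this circle
uniformly in $\epsilon$, so the series for the $D_i$ converge. A kernel $K$
that is holomorphic in $w'$ and has only simple poles $\mu_j$ in $w$ has
determinant $\det(\delta_{jk}-\Res_{w=\mu_j}K(w,\mu_k))$.

Let $\mathcal M$ be a linear map from polynomials of degree less than $N$ to
functions. The ratio $\det(\mathcal Mb_k)(\mu_j)/\det b_k(\mu_j)$ does not
depend on the basis $b_k$. We can thus evaluate it with
$b_k=Q_\mu(w)/(w-\mu_k)$, for which $b_k(\mu_j)=\delta_{jk}Q'_\mu(\mu_j)$. We
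use this twice, with $Q=Q_z$.

First take $\mathcal M=\cL_0-\Lambda$, with $\mu=z$ for $s=0$ and
$\mu=z\cup0$ for $s=1$. Comparison with the basis $Q_\lambda(w)/(w-\lambda_k)$
turns (\ref{slav}) into
\begin{equation}
\langle\lambda|\mathsf B(0)^s|z\rangle=c_N\Lambda(0)^sD_2\prod_k\Lambda(z_k),
\qquad
\langle\lambda|\lambda\rangle=c_ND_0\prod_j\Lambda(\lambda_j),\label{det2}
\end{equation}
where $c_N=\pm e^{-N\theta}\prod_jd(\lambda_j)\ne0$. The second equation is
the case $\mu=\lambda$, in which the kernel differs from $K_0$ only by the
regular term $1/(w-w'+1)$. Note that $D_0=1+O(t)$.

Next take $\mu=\lambda$ and
$\mathcal Mb=(\cL-\tau(\cdot|z))b+2s\,\hat b\,g$, where $\hat b$ is the
coefficient of $w^{N-1}$ in $b$. We compare with the basis $Q_z(w)/(w-z_k)$,
completed by $Q_z$ if $s=1$. For this basis
$\det b_k(\lambda_j)=\Delta(\lambda)\prod_{j\ne k}(z_j-z_k)/\Delta(z)$. The
Bethe equations give
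\[
\tau(\lambda_j|z)Q_z(\lambda_j)=g(\lambda_j)
\bigl(e^\alpha r(\lambda_j-1)-e^{-\alpha}r(\lambda_j+1)\bigr),
\]
and we obtain
\begin{equation}
\Delta(z)Z(\lambda|z)=2^{-s}D_3\prod_{j\ne k}(z_j-z_k)\prod_j\tau(\lambda_j|z).
\end{equation}
Putting $\rho=\tau(0|z)/\Lambda(0)=\psi(0)W(0)/Q_z(0)$, we arrive at
\begin{multline}
C_N=\frac1{(N-s)!}\oint_\Gamma\prod_{k=1}^{N-s}
\frac{dz_k}{2\pi i\,\psi(z_k)W(z_k)}\prod_{j\ne k}(z_j-z_k)\\
\times\prod_{j=1}^N\frac{\psi(\lambda_j)W(\lambda_j)}{Q_z(\lambda_j)}\;
\rho^m\Bigl(\frac{\rho-1}2\Bigr)^s\frac{D_2D_3}{D_0}.\label{CN}
\end{multline}

\subsection{Deformation of the contours}
We use the following form of the multidimensional residue theorem. Let $U$ and
$\varphi_i$ be holomorphic on a closed polydisc, and let $\varphi$ map it into
its interior. Then $z=\varphi(z)$ has exactly one solution $z^*$, and
\begin{equation}
\oint U(z)\prod_i\frac{dz_i}{2\pi i\,(z_i-\varphi_i(z))}
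=\frac{U(z^*)}{\det(1-\partial\varphi/\partial z)(z^*)}.\label{res}
\end{equation}

By (\ref{master}), the integrand of (\ref{CN}) is singular in
$|z_k|\le\epsilon$ only if some $z_k$ lies inside $\Gamma$ or inside some
$\gamma_l$. In each variable we may therefore replace $\Gamma$ by the circle
$|z|=\epsilon$ minus $\sum_l\gamma_l$. Consider a term with $p-s$ variables on
the large circle, and call them $y$. The other $N-p$ variables lie on circles
$\gamma_{k_i}$ and bring the sign $(-1)^{N-p}=(-1)^p$. We integrate over them
by (\ref{res}), with $\varphi_i=w_{k_i}[Q_z]$. If two $k_i$ coincide, two
components of $z^*$ coincide and the term vanishes. Otherwise the $k_i$ form a
set $I$, and $z$ consists of $y$ and the $w_k$ with $k\in I$. Each $I$ occurs
with total weight $(-1)^p/(p-s)!$.

Call the remaining $p$ zeros of $W$ the holes $x$, so that $Q_z=WQ_y/Q_x$.
Then $\rho$ is as in section 2. Cancelling common factors gives
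\begin{gather}
\frac{\prod_{j\ne k}(z_j-z_k)}{\prod_{k\in I}W'(w_k)\prod_bW(y_b)}
\prod_j\frac{W(\lambda_j)}{Q_z(\lambda_j)}
=\frac{(-1)^s\Delta(x)^2\Delta(y)^2}{\prod_{a,b}(y_b-x_a)^2}
\prod_b\chi(y_b)\prod_a\frac{Q_\lambda(x_a)}{W'(x_a)},\nonumber\\
\frac{\prod_j\psi(\lambda_j)}{\prod_k\psi(z_k)}
=\mathcal E\,\frac{\prod_a\psi(x_a)}{\prod_b\psi(y_b)}.\label{cancel}
\end{gather}
Let $G_{kl}$ be the derivative of $w_k[Q]$ with respect to a zero of $Q$
located at $w_l$. Differentiating $Y_-/Y_+=-1$ gives
$G_{kl}=\Res_{w=w_k}K_1(w,w_l)$, so that $\det(1-G)=D_1$. The Jacobian
produced by (\ref{res}) is the principal minor $\det_I(1-G)$.

We compare this with (\ref{F}) at finite $N$, integrated over
$|x_a|=\epsilon/2$ and $|y_b|=\epsilon$. There $x$ is free, and $W$ is
determined by $w_k=w_k[WQ_y/Q_x]$. The only singularities inside the
$x$-contours come from $1/\chi(x_a)=Q_\lambda(x_a)/W(x_a)$. We shrink these
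contours to $\sum_k\gamma_k$ and apply (\ref{res}) again. Because of
$\Delta(x)^2$, only distinct circles contribute. We recover each of the above
configurations $p!$ times.

It remains to compare the Jacobians. Let $\iota$ embed $\mathbb C^p$ into
$\mathbb C^N$ as the coordinates of the holes. A pole of $Q$ acts on $w_k[Q]$
oppositely to a zero, so $dw=G\,dw-G\iota\,dx$. The new Jacobian is thus
\[
\det\bigl(1+\iota^{\mathsf T}(1-G)^{-1}G\iota\bigr)
=\det\bigl(\iota^{\mathsf T}(1-G)^{-1}\iota\bigr)
=\frac{\det_I(1-G)}{D_1},
\]
by Jacobi's identity for complementary minors. Together with the factor
$1/D_1$ in (\ref{F}) this reproduces $1/\det_I(1-G)$. With (\ref{cancel}) we
conclude that $C_N$ is the sum of the finite-$N$ integrals (\ref{F}) over
$s\le p\le N$.

Each of these integrals is holomorphic at $t=0$, since its contours are fixed.
On the circles $\gamma_k$ we have $x_a=O(t)$, $dx_a=O(t)$,
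$\Delta(x)^2=O(t^{p(p-1)})$ and $\rho=O(t^p)$, while all other factors are
bounded. The integral is therefore $O(t^{p+p(p-1)+pm})$. This is (\ref{order})
at finite $N$.

Finally, the expansions of the finite-$N$ functions solve (\ref{WH}) with the
replacement (\ref{trot}). By uniqueness they are given by the iteration of
section 2. The Taylor coefficients of (\ref{trot}) are polynomials in $1/N$,
and $N$ enters nowhere else. So each Taylor coefficient of (\ref{F}) is a
polynomial in $1/N$, whose constant term is the coefficient defined in section
2. At order $t^K$ only $p\le\sqrt K$ contributes, for every $N$. We can thus
let $N\to\infty$ term by term, and the theorem follows. \qed

\section{High temperature expansion}
\subsection{Cost of the expansion}
Let $K\ge\max(n,2)$. By (\ref{zz}) and (\ref{order}), both correlation
functions at distance $n$ are given up to order $t^K$ by the terms with
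\[
p(n+p-1)\le K,\qquad\text{hence}\qquad p\le\min(K/n,\sqrt K).
\]
The explicit rational factors in (\ref{F}), together with $dx\,dy$, have
non-negative degree. All series may therefore be truncated at degree $K$ and
at order $t^K$. Only exponents of size $O(K)$ in $2p+O(1)$ variables are then
needed. The iteration of (\ref{WH}) takes $K$ steps, and each $D_i$ needs $K$
traces. For given $e^\theta$ and $e^\alpha$, the $p$-th term thus costs
$K^{O(p+1)}$ arithmetic operations. The dependence of the sum on $M$ and
$e^{\alpha}$ is recovered by interpolation from $O(K^2)$ rational points.

Hence \emph{the HTE of $\langle\sigma^z_j\sigma^z_{j+n}\rangle$ and
$\langle\sigma^+_j\sigma^-_{j+n}\rangle$ up to order $K$, with its exact
dependence on the field, is computed in
\begin{equation}
K^{O(\min(K/n,\sqrt K))}\label{cost}
\end{equation}
operations on rational numbers}, with an absolute constant in the exponent.
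For any fixed $C$, order $Cn$ is reached at a cost polynomial in $n$. By
comparison, the finite cluster method needs chains of at least $n+1$ spins
even for the first non-trivial coefficient.

\subsection{The transverse function in a field}
We now evaluate the term $p=s=1$, which has one variable $x$ and no $y$. Write
$Y_\pm=\mp e^{S\pm\Theta}$ and $Y_{0,\pm}=e^{S_0\pm\Theta_0}$. Then
\[
\frac{\psi}{\chi}=-\psi^2e^{S_0-S}
\bigl(\cosh(\Theta_0-\Theta)\coth\Theta+\sinh(\Theta_0-\Theta)\bigr).
\]
The functions $S$, $S_0$ and $\Theta_0-\Theta$ contain no negative powers, so
the last term has no residue. The difference $\Theta(x)-\theta-t/x$ is a power
series in $t,x$ that vanishes at $t=0$. Hence $\Theta(x)=\theta+t/X$ defines
an invertible change of variable $X=x+O(x^2)$. The theorem gives, for all
$n\ge1$,
\begin{equation}
\langle\sigma^+_j\sigma^-_{j+n}\rangle=\frac{M^{n+1}}2\oint\frac{dX}{2\pi i}\,
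X^{n-1}e^{nR+V}\coth\Bigl(\theta+\frac tX\Bigr)+O(t^{2n+2}).\label{one}
\end{equation}
Here $R$ and $V$ are power series in $t,X$ without constant term. They are
independent of $n$ and are defined, with $w=x$, by
\begin{equation}
e^R=\frac{\rho}{MX},\qquad
e^{R+V}=\frac{dx}{dX}(1-\rho)\frac{\psi^2}{M^2}e^{S_0-S}
\cosh(\Theta_0-\Theta)\,\mathcal E\frac{D_2D_3}{D_0D_1}.\label{RV}
\end{equation}

Put $c=\coth\theta=1/M$, $\nu=1-c^2$ and $\nu_0=1-M^2$. Let $\simeq$ denote
equality up to terms of degree three or more. From (\ref{Y}),
\[
\Theta\simeq\theta+\frac tw+w-x-\ell_1+tw,\qquad
S\simeq-t-\ell_1w+\ell_2+\tfrac12(w-x)^2 .
\]
The same formulae hold for $\Theta_0$ and $S_0$, with $\ell_{0,k}$ in place of
$\ell_k$ and without the terms in $w-x$. Solving (\ref{WH}) gives
\begin{gather*}
\ell_1\simeq tc-t\nu x-2t^2c\nu,\quad \ell_2\simeq\tfrac12t^2\nu,\quad
\ell_{0,1}\simeq tM-t^2M\nu_0,\quad \ell_{0,2}\simeq\tfrac12t^2\nu_0,\\
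\begin{aligned}
\log\frac{\psi(w)}{-M}\simeq{}&c(w-x)+t(1-2c^2+M^2)+\tfrac12(1+\nu)(w-x)^2\\
&+2tc\nu(2x-w)+t^2\bigl[\nu(1+6c^2)-\tfrac32(1-M^4)\bigr],
\end{aligned}\\
\log\mathcal E\simeq-t\nu+2tx\nu(M-c)+\tfrac12t^2\nu(5-9c^2),\\
x/X\simeq1-cX+2X^2+2tc\nu X .
\end{gather*}
The degree zero parts of the kernels do not depend on $w'$, so
$D_i\simeq1-\tr K_i$. This yields
\begin{gather*}
D_0\simeq1+t\nu_0+2t^2M^2\nu_0,\qquad
D_1\simeq1+t\nu+2txc\nu+t^2\nu(5c^2-1),\\
D_2\simeq1-\rho+t\nu(t+Mx),\qquad D_3\simeq1 .
\end{gather*}
Inserting these into (\ref{RV}), we find
\begin{align}
R\simeq{}&-2cX+(1-2c^2+M^2)t+3X^2+6c\nu\,tX\nonumber\\
&+\bigl[\nu(1+6c^2)-\tfrac32(1-M^4)\bigr]t^2,\label{R}\\
V\simeq{}&-2MX-2\nu_0t+(7-2c^2-M^2)X^2+2(c^3-M^3)\,tX\nonumber\\
&+\bigl[\nu(5-4c^2)-\nu_0(1+4M^2)\bigr]t^2.\label{V}
\end{align}
The integral in (\ref{one}) replaces $X^k$ in $e^{nR+V}$ by
$t^{n+k}\beta_{n+k}$, where $\beta_k=\frac1{k!}\partial_\theta^k\coth\theta$.
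Let $v_{ik}$ be the coefficient of $t^iX^k$ in $nR+V$, as read off from
(\ref{R}) and (\ref{V}). For every distance and every field we obtain
\begin{multline}
\langle\sigma^+_j\sigma^-_{j+n}\rangle=\frac{M^{n+1}t^n}2\Bigl\{\beta_n
+t\,(v_{10}\beta_n+v_{01}\beta_{n+1})
+t^2\bigl[(v_{20}+\tfrac12v_{10}^2)\beta_n\\
+(v_{11}+v_{10}v_{01})\beta_{n+1}
+(v_{02}+\tfrac12v_{01}^2)\beta_{n+2}\bigr]\Bigr\}+O(t^{n+3}).\label{three}
\end{multline}
The poles at $M=0$ cancel in each order. For $n=1$, for example,
(\ref{three}) becomes
\[
-\tfrac12(1-M^2)\bigl[t+(1+3M^2)t^2-\tfrac53(1-M^2-6M^4)t^3\bigr]+O(t^4).
\]

\subsection{Zero magnetic field}
At $h=0$ we have
$\langle\sigma^z_j\sigma^z_{j+n}\rangle=2\langle\sigma^+_j\sigma^-_{j+n}\rangle$.
We show that the coefficientwise limits
$R_*(t)=\lim_{\theta\to0}R|_{X=-t/\theta}$ and
$V_*(t)=\lim_{\theta\to0}V|_{X=-t/\theta}$ exist, and that
\begin{multline}
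\langle\sigma^z_j\sigma^z_{j+n}\rangle-(-t)^ne^{nR_*+V_*}\\
=\begin{cases}
O(t^{3n/2+1}),&n\text{ even},\\[1mm]
\dfrac{(-8)^{(n+1)/2}B_{n+1}}{(n+1)!}\,t^{(3n+1)/2}+O(t^{(3n+3)/2}),
&n\text{ odd},
\end{cases}\label{zero}
\end{multline}
where $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers.

Expand all coefficients in Laurent series in $\theta$. Give weight 2 to $t$
and weight 1 to $w,w',x,X,\theta$. If each $\ell_k$ has weight at least $k$,
then $\Theta-\theta$ has weight at least 1, and
$\log(\sinh\Theta/\sinh\theta)$ has non-negative weight. So the iteration of
(\ref{WH}) preserves this property of the $\ell_k$. It follows that $\psi/M$,
$\mathcal E$, $x/X$ and the $D_i$ have non-negative weight, and hence so do
$R$ and $V$.

In (\ref{one}) we split $\coth z$ into $1/z$ and the regular part
$\sum_{k\ge1}2^{k+1}B_{k+1}z^k/(k+1)!$. The term $1/z$ contributes
\[
(-t)^n(M/\theta)^{n+1}e^{nR+V}\big|_{X=-t/\theta}
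\]
to $2\langle\sigma^+_j\sigma^-_{j+n}\rangle$. In the regular part, the
monomial $t^iX^k$ of $e^{nR+V}$ contributes at order $t^{n+i+k}$, with a
coefficient $O(\theta^{n+1-2i-k})$. This vanishes at $\theta=0$ if
$2(i+k)\le n$. The correlation function is regular at $\theta=0$, so
$e^{nR+V}|_{X=-t/\theta}$ is regular up to order $t^{n/2}$. Since $n$ is
arbitrary, $R_*$ and $V_*$ exist, and the left hand side of (\ref{zero})
vanishes up to order $3n/2$.

For odd $n$, only $k=0$, $i=(n+1)/2$ survives at the next order, and only the
terms of lowest weight matter. To lowest weight, $f_0=2$,
$\omega_0=D_0=D_2=D_3=1$, and (\ref{WH}) reads
\[
\theta+\frac tw+w-x-\ell_1=(w+\eta)\Bigl(1+\frac t{\eta w}\Bigr),\qquad
\ell_1=\frac t\eta,\qquad \eta+\frac{2t}\eta=\theta-x,
\]
with $\eta=\theta-x+O(t)$. Thus $\psi=-(w+\eta)$,
$\mathcal E=\eta^2/(\eta^2-t)$ and $D_1=(\eta^2-2t)/(\eta^2-t)$. With
$\bar\eta=2t/\eta$, the lowest weight part of $M^{n+1}e^{nR+V}$ at $X=0$ is
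\[
\frac{\eta^{n+2}}{\eta-\bar\eta}
=\frac{\eta^{n+2}-\bar\eta^{n+2}}{\eta-\bar\eta}+O(t^{n+2}).
\]
The fraction on the right is a polynomial in $\theta$ and $t$, equal to
$(-2t)^{(n+1)/2}$ at $\theta=0$. Multiplying by $2^{n+1}B_{n+1}t^n/(n+1)!$
completes the proof of (\ref{zero}).

From (\ref{R}) and (\ref{V}) we get
$R_*=\frac13t-\frac{31}{30}t^2+O(t^3)$ and $V_*=-\frac{61}{45}t^2+O(t^3)$.
Therefore, for all $n\ge4$,
\begin{equation}
\langle\sigma^z_j\sigma^z_{j+n}\rangle
=(-t)^n\Bigl(1+\frac n3t+\frac{5n^2-93n-122}{90}t^2+O(t^3)\Bigr).\label{h0}
\end{equation}
For $n=3$ the right hand side is $-t^3-t^4+\frac{178}{45}t^5+\cdots$, and the
Bernoulli term in (\ref{zero}) adds $-\frac4{45}t^5$. The sum is
\[
\langle\sigma^z_j\sigma^z_{j+3}\rangle=-t^3-t^4+\tfrac{58}{15}t^5+\cdots,
\]
in agreement with \cite{T07}.

An exponential dependence on $n$ at low orders, and coefficients such as those
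in (\ref{h0}), are also accessible by the quasi-cumulant method of \cite{F03}.
What (\ref{zero}) adds at zero field is a recursion of polynomial cost for all
coefficients of $R_*$ and $V_*$, and the exact first deviation for odd $n$.
Since $B_{n+1}\ne0$, the range $3n/2$ cannot be enlarged for any odd $n$.

\section{Concluding remarks}
We have obtained the HTE of the longitudinal and transverse two-point
functions of the $XXX$ chain for arbitrary distance, order and field. The
emptiness formation probability of \cite{TSh05} is included for every length,
since it is the coefficient of $e^{m\alpha}$ in $\Phi_m$.

Equation (\ref{main}) is an identity of Taylor series with finitely many terms
at each order. We do not claim that the sum over $p$ converges at a fixed
temperature. For a fixed small distance and very high order, the short-range
formulae \cite{T07,BGKS06,MS18} remain the more economical ones. The bound
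(\ref{cost}) is an operation count: we have not implemented the recursion, and
the coefficients in section 4 were obtained by hand.

\end{document}
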